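\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\la{\lambda_0}
\def\M{\mathcal{M}}
\def\Hn{\mathcal{H}^n}
\def\be{\mathbf{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{The Allen-Cahn equation with nonlinear diffusion beyond singularities:
monotonicity formula, Brakke flow and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sharp interface limit of $u_t=\Delta\vp(u)+\e^{-2}f(u)$ for all
positive times and in every dimension. We prove a monotonicity formula of Huisken
type, in which the heat kernel carries the homogenized speed $\la$ and the error
is a power of $\e$. We deduce that the energy measures converge along subsequences
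to a unit-regular integral Brakke flow with speed $\la$, and that the standing wave
describes the solution near every regular point of this flow.
\end{abstract}

\noindent MSC 2020: 35K57, 35B25, 53E10.\\
Keywords: Allen-Cahn equation, Nonlinear diffusion, Singular limit, Brakke flow,
Monotonicity formula.

\section{Introduction}

The classical Allen-Cahn equation \cite{AC}
\[
u_t=\Delta u+\frac1{\e^2}f(u)
\]
describes two phases separated by a layer of width $\e$. As $\e\downarrow0$ the
layer becomes a hypersurface moving by mean curvature \cite{AHM,Ch92}. Such a
hypersurface usually becomes singular in finite time, and the limit is understood
after that time as well. Ilmanen \cite{Il} found a diffuse form of Huisken's
monotonicity formula \cite{Hu} and proved convergence to a flow in the sense of
Brakke \cite{Br}. Soner \cite{So} treated more general data, Tonegawa \cite{To03}
proved that the multiplicity is an integer, and Nguyen and Wang \cite{NW} proved
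that the layer is regular where the limit is regular.

The aim of this paper is to establish such a theory when the diffusion is
nonlinear. We consider
\[
(P^\e)\quad
\begin{cases}
u_t=\Delta\vp(u)+\e^{-2}f(u)&\text{in }D\times\R^+,\\
\partial\vp(u)/\partial\nu=0&\text{on }\partial D\times\R^+,\\
u(\cdot,0)=u_0&\text{in }D,
\end{cases}
\]
in a smooth bounded domain $D\subset\R^N$, $N\ge2$, and we write $n=N-1$. The
function $f\in C^2(\R)$ vanishes only at three points $\alpha_-<\alpha<\alpha_+$,
and
\begin{equation}\label{hyp}
f'(\alpha_\pm)<0<f'(\alpha),\qquad \vp\in C^4(\R),\quad\inf\vp'>0,\qquad
\int_{\alpha_-}^{\alpha_+}\vp'f\,ds=0.
\end{equation}
We allow two kinds of initial data.
\begin{enumerate}[label=(\Alph*)]
\item $u_0\in C^2(\overline D)$ is independent of $\e$. The set
$\Gamma_0=\{u_0=\alpha\}\Subset D$ is a closed hypersurface of class
$C^{4+\vartheta}$, $\vartheta>0$, on which $\nabla u_0\ne0$. Moreover
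$u_0<\alpha$ inside $\Gamma_0$ and $u_0>\alpha$ outside.
\item $u_0=u_0^\e\in C^2(\overline D)$ is bounded uniformly in $\e$, and so is its
energy $\mu_0^\e(D)$, defined in \eqref{mu} below.
\end{enumerate}
Set
\begin{equation}\label{lambda}
W(u)=-\int_{\alpha_-}^uf\vp'\,ds,\qquad
\sigma=\int_{\alpha_-}^{\alpha_+}\vp'\sqrt{2W}\,du,\qquad
\la=\sigma\Big/\int_{\alpha_-}^{\alpha_+}\sqrt{2W}\,du .
\end{equation}
The standing wave $U_0$ is the solution of $\vp(U_0)''+f(U_0)=0$ with
$U_0(\pm\infty)=\alpha_\pm$ and $U_0(0)=\alpha$.

The equation in $(P^\e)$ is the hydrodynamic equation of the Glauber+Zero-range
particle system \cite{EFHPS2}. Its singular limit was identified by El Kettani,
Funaki, Hilhorst, Park and Sethuraman \cite{EFHPS}. Assume (A), and let
$\Gamma_t\Subset D$, $0\le t\le T$, be a smooth solution of
\[
(IP)\qquad \text{normal velocity}=\la H,\qquad \Gamma_t|_{t=0}=\Gamma_0,
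\]
where $H$ is the mean curvature vector. Let $D_t^-$ and $D_t^+$ be the inside and
the outside of $\Gamma_t$, and let $t^\e=f'(\alpha)^{-1}\e^2|\ln\e|$. By
\cite[Theorem 1.2]{EFHPS}, for each $\eta>0$ there is a constant $C$ such that,
for small $\e$,
\begin{equation}\label{short}
|u^\e(x,t)-\alpha_\pm|\le\eta\qquad\text{if }t^\e\le t\le T,\quad
x\in D_t^\pm,\quad\dist(x,\Gamma_t)\ge C\e .
\end{equation}
It is also shown there that the layer has the profile $U_0$. These results stop at
the first singularity. Their extensions to anisotropic diffusion \cite{FP} and to
stochastic equations \cite{XZ} also concern smooth limit flows. The comparison
methods of \cite{BS,ESS} can locate the two phases outside the level set flow. They
do not describe the energy or the profile, nor what happens where the level set
flow has an interior.

Ilmanen's method meets two obstacles. It needs the gradient part of the energy
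density to stay below the potential part, and nonlinear diffusion destroys this
inequality. It also needs the speed of the interface to equal the diffusivity,
whereas $\la$ is only an average of $\vp'$ over the standing wave. This averaging
has to be justified at all scales, including near singularities, where the profile
is unknown.

Our first result is a monotonicity formula. Define
\begin{equation}\label{mu}
d\mu_t^\e=\frac1\sigma\Big(\frac\e2|\nabla\vp(u^\e)|^2+\frac{W(u^\e)}\e\Big)dx,
\qquad
\rho(x,\tau)=\frac1{(4\pi\la\tau)^{n/2}}\exp\Big(-\frac{|x|^2}{4\la\tau}\Big).
\end{equation}
For $X_0=(x_0,t_0)$ let $Q_r(X_0)=B_r(x_0)\times(t_0-r^2,t_0]$; we omit the centre
when it is the origin. Fix $\zeta_0\in C_c^\infty(B_1)$ with $0\le\zeta_0\le1$ and
$\zeta_0=1$ on $B_{1/2}$. Given $R>0$, the Gaussian energy is
\[
\Theta^\e(X_0,r)=\int\zeta_0^2\Big(\frac{x-x_0}R\Big)\rho(x-x_0,r^2)\,
d\mu^\e_{t_0-r^2}.
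\]

\begin{thm}\label{T1}
There is $\gamma=\gamma(N)>0$ with the following property. Let $0<\e\le R$, and let
$u^\e$ solve $u_t=\Delta\vp(u)+\e^{-2}f(u)$ in $Q_{8R}(X_0)$, with $|u^\e|\le M$ and
\[
\mu_t^\e(B_{8R}(x_0))\le\Lambda R^n\qquad\text{for }t_0-64R^2<t\le t_0 .
\]
Then, for $\e\le r\le r'\le R$,
\begin{enumerate}[label=(\roman*)]
\item $\mu^\e_{t_0}(B_r(x_0))\le C\Lambda r^n$;
\item $\Theta^\e(X_0,r)\le\Theta^\e(X_0,r')+C\Lambda\big[(\e/r)^\gamma+(r'/R)^2\big]$.
\end{enumerate}
The constant $C$ depends only on $N,f,\vp,M$ and an upper bound for $\Lambda$.
\end{thm}

We next describe the limit for all times. A family of Radon measures $\mu_t$ is an
\emph{integral Brakke flow with speed $\la$} if $\mu_t$ is $n$-rectifiable with
integer multiplicity for almost every $t$, has a generalized mean curvature
$H\in L^2_{loc}(d\mu_t\,dt)$, and satisfies
\begin{equation}\label{brakke}
\int\phi\,d\mu_{t_2}-\int\phi\,d\mu_{t_1}\le\int_{t_1}^{t_2}\!\!\int
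\big(\phi_t+\la H\cdot\nabla\phi-\la|H|^2\phi\big)\,d\mu_t\,dt
\end{equation}
for all $t_1<t_2$ and all smooth compactly supported $\phi\ge0$. We denote by $\M$
the support of $d\mu_t\,dt$ and by $\M_t$ its time slices. The Gaussian density
$\Theta(X_0)$ is the limit as $r\downarrow0$ of the Gaussian energy of $\mu_t$. A
point of $\M$ is \emph{regular} if, in a space-time neighbourhood of it, $\mu_t$ is
the area measure of a smooth flow of embedded hypersurfaces. Otherwise it is
\emph{singular}. Finally, let $\Gamma^\e=\{u^\e=\alpha\}$, with time slices
$\Gamma^\e_t$.

\begin{thm}\label{T2}
Let $u^\e$ solve $(P^\e)$ with data (A) or (B). Every sequence $\e\downarrow0$ has a
subsequence along which the following holds.
\begin{enumerate}[label=(\roman*)]
\item For every $t>0$, $\mu_t^\e\rightharpoonup\mu_t$ in $D$, and $(\mu_t)_{t>0}$ is
an integral Brakke flow with speed $\la$ in $D$.
\item The sets $\Gamma^\e$ converge to $\M$ in the local Hausdorff sense in
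$D\times\R^+$. On each component of the complement of $\M$, $u^\e$ converges locally
uniformly to $\alpha_+$ or to $\alpha_-$. Every $\M_t$ has locally finite $\Hn$
measure.
\item The flow is unit-regular: every point with $\Theta=1$ is regular. Near a
regular point, $\M$ separates the phase $\alpha_-$ from the phase $\alpha_+$.
\item In case (A), $\mu_t=\Hn\llcorner\Gamma_t$ for $0<t<T$.
\end{enumerate}
\end{thm}

The third result extends \cite[Theorem 1.3]{EFHPS} from the initial smooth time
interval to the whole regular part of the flow. Let $d^\e(x,t)$ be the distance from
$x$ to $\Gamma_t^\e$, with the sign of $u^\e-\alpha$. At regular points, let $\nu$ be
the unit normal to $\M_t$ pointing towards the phase $\alpha_+$.

\begin{thm}\label{T3}
Along the subsequence of Theorem \ref{T2}, the following holds.
\begin{enumerate}[label=(\roman*)]
\item On every compact subset of $D\times\R^+$ which contains no singular point,
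$u^\e-U_0(d^\e/\e)\to0$ uniformly.
\item Near every regular point and for small $\e$, $\Gamma_t^\e$ is the normal graph
over $\M_t$ of a function which tends to $0$ in $C^1$, uniformly in $t$.
\end{enumerate}
\end{thm}

\begin{rmk}
The arguments are local, so the theorems also hold for $D=\mathbb T^N$, the setting
of the particle system. We make no assertion about the flow on $\partial D$. As in
\cite{Il,To03}, we do not claim that the limit is unique or that its multiplicity is
always one.
\end{rmk}

The main new tool is an exact identity, Lemma \ref{Lid}. It expresses the error
made in averaging the mobility as derivatives, plus terms controlled by the
dissipation and by the failure of equipartition of energy. Equipartition in the
limit was proved by R\"oger and Sch\"atzle \cite{RS} for $N\le3$, and recently by
Freguglia and Inversi \cite{FI} in all dimensions. Since our errors must be summed
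over all scales, we need a rate, which we obtain from an inequality of Serre
\cite{Se}. Theorem \ref{T3} rests on an improvement of flatness in the spirit of
Savin \cite{Sa} and of \cite{DGS}. There the usual Harnack inequality is replaced
by a doubling of variables, adapted from Ishii and Lions \cite{IL}.

The plan of the paper is the following. Section \ref{S2} explains the form of the
monotonicity formula and gives the underlying identities. Section \ref{S3} estimates
the error terms and proves Theorem \ref{T1}. In Section \ref{S4} we pass to the limit
and prove Theorem \ref{T2}. Section \ref{S5} proves Theorem \ref{T3}. The Appendix
states the results on tensors and varifolds that we quote.

\section{Formal derivation of the monotonicity formula}\label{S2}

We work with $v=\vp(u)$, which satisfies
\begin{equation}\label{eq}
a(v)v_t=\Delta v-\e^{-2}F'(v),\qquad a=(\vp^{-1})',\quad F=W\circ\vp^{-1}.
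\end{equation}
The potential $F\in C^3$ is positive except at the two nondegenerate wells
$\beta_\pm=\vp(\alpha_\pm)$. Its only other critical point is $\beta=\vp(\alpha)$.
The wave $V_0=\vp(U_0)$ satisfies $V_0'=\sqrt{2F(V_0)}$. Set
\[
b(v)=1-\la a(v),\qquad G(v)=\int_{\beta_-}^vb\sqrt{2F}\,ds .
\]
The definition \eqref{lambda} of $\la$ says exactly that $G(\beta_+)=0$. Hence
\begin{equation}\label{G}
|G|\le CF\qquad\text{on }[\beta_-,\beta_+].
\end{equation}
The energy density, the discrepancy and the stress tensor are
\[
e=\frac\e2|\nabla v|^2+\frac{F(v)}\e,\qquad \xi=\frac\e2|\nabla v|^2-\frac{F(v)}\e,
\qquad S=eI-\e\nabla v\otimes\nabla v .
\]

Near a smooth interface with signed distance $d$, the expansion of \cite{EFHPS} reads
$v\approx V_0(d/\e)+\e V_1(d/\e)\Delta d$, where
\begin{equation}\label{V1}
V_1(z)=-V_0'(z)\int_0^z\frac{G(V_0)}{2F(V_0)}\,dz',\qquad
V_1''-F''(V_0)V_1=-b(V_0)V_0' .
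\end{equation}
By \eqref{G}, $V_1$ and $V_1'$ tend to $0$ at $\pm\infty$. The expansion gives
$\xi\approx-G(V_0)\Delta d$, which changes sign with the curvature unless $b=0$
between the wells. So we cannot expect $\xi\le0$. This is the only formal
computation in the paper; the identities below are exact.

Multiplying \eqref{eq} by $\e v_t$ and by $\e\nabla v$ gives
\begin{equation}\label{laws}
e_t=\dv(\e v_t\nabla v)-\e av_t^2,\qquad \dv S=-\e av_t\nabla v .
\end{equation}
In particular, for every cut-off function $\zeta(x)$,
\begin{equation}\label{energy}
\frac d{dt}\int\zeta^2e+\frac12\int\zeta^2\e av_t^2\le C\int|\nabla\zeta|^2e .
\end{equation}

From here to the end of Section \ref{S3} we rescale space by $\e$ and time by $\e^2$,
so that $\e=1$. Let $\psi(x,t)$ be the square of a smooth function with compact
support in $x$. We start from
\[
\frac d{dt}\int\psi e=\int\big(\psi_te-\psi av_t^2-v_t\nabla v\cdot\nabla\psi\big).
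\]
In the last term we write $1=b+2\la a-\la a$ and use
$\int av_t\nabla v\cdot\nabla\psi=\int S:D^2\psi$. Completing the square, we find
\begin{align}
\frac d{dt}\int\psi e={}&-\int a\psi\big(v_t+\la\nabla v\cdot\nabla\ln\psi\big)^2
+\int\Big[(\psi_t+\la\Delta\psi)e-\la\psi\,D^2\ln\psi(\nabla v,\nabla v)\Big]\notag\\
&-\int b(v)v_t\nabla v\cdot\nabla\psi
-\la\int b(v)\frac{(\nabla v\cdot\nabla\psi)^2}\psi .\label{huisken}
\end{align}
For $\psi=\rho(x,\tau)$ with $\tau=t_*-t$, the square bracket equals $\xi\rho/2\tau$.
The first line is then Ilmanen's formula. The integrands in the second line are as
large as the leading ones, and only a cancellation can make their integrals small.
The following identity exhibits it.

\begin{lem}\label{Lid}
Let $\kappa=\kappa(v)$ be of class $C^1$. Let $\partial$ be $\partial_t$ or one of the
$\partial_{x_i}$, and let $w=\partial v$. Then
\begin{equation}\label{id}
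(2F\kappa'+3F'\kappa)\,w\nabla v=\dv\big(\kappa w(\nabla v\otimes\nabla v-\xi I)\big)
-\partial(\kappa\xi\nabla v)-\kappa av_tw\nabla v+2\kappa\xi\nabla w .
\end{equation}
\end{lem}

\begin{proof}
We have $|\nabla v|^2=2F+2\xi$, $\Delta v=F'+av_t$, $D^2v\nabla v=F'\nabla v+\nabla\xi$
and $\partial\xi=\nabla v\cdot\nabla w-F'w$. Therefore
\begin{align*}
\dv(\kappa w\nabla v\otimes\nabla v)&=\big[2(F+\xi)\kappa'+2F'\kappa+\kappa av_t\big]w\nabla v
+\kappa(\nabla v\cdot\nabla w)\nabla v+\kappa w\nabla\xi,\\
\nabla(\kappa w\xi)&=\kappa'\xi w\nabla v+\kappa\xi\nabla w+\kappa w\nabla\xi,\\
\partial(\kappa\xi\nabla v)&=(\kappa'\xi-F'\kappa)w\nabla v
+\kappa(\nabla v\cdot\nabla w)\nabla v+\kappa\xi\nabla w .
\end{align*}
Subtract the last two lines from the first.
\end{proof}

The equation $2F\kappa'+3F'\kappa=b$ is solved by $\kappa=G/(2F)^{3/2}$. Because of
\eqref{G}, this solution can be cut off near both wells at a small cost. This is
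where the value of $\la$ enters.

\section{Monotonicity of the Gaussian energy}\label{S3}

In this section $v$ solves \eqref{eq} with $\e=1$. The constants $c,C$ depend only on
$N,f,\vp,M$. Fix $s_0,c_0>0$ such that $F''\ge c_0$ within distance $2s_0$ of the
wells. For $0<s\le s_0$ let
\[
A_s=\{v\notin(\beta_-+s,\beta_+-s)\}.
\]

\subsection{Estimates at the scale of the layer}

\begin{lem}\label{Lunit}
Let $v$ be a solution in $Q_L(X)$, with $L\ge1$.
\begin{enumerate}[label=(\roman*)]
\item For some $\vartheta>0$, the norms of $v$ and $\nabla v$ in
$C^{2+\vartheta,1+\vartheta/2}(Q_{1/2}(X))$ are at most $C$. Moreover
\[
|v_t(X)|^2+|\nabla v_t(X)|^2\le C\iint_{Q_1(X)}v_t^2 .
\]
\item Let $V$ be a stationary solution with values in $[\beta_-,\beta_+]$. Suppose that
at each point of $Q_L(X)$ either $V\ge\beta_+-s_0$ or $v\le\beta_-+s_0$. Then
$v\le V+C\exp(-cL)$ at $X$. The symmetric lower bound also holds. In particular,
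$\dist(v(X),[\beta_-,\beta_+])\le C\exp(-cL)$.
\item At each time, for every cut-off function $\zeta\ge0$,
\[
\int_{A_s}\zeta e\le C\int\big[(s\zeta+|\nabla\zeta|)e+\zeta|v_t|\sqrt e\,\big].
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The equation for $u$ is uniformly parabolic and in divergence form, so $u$ is
H\"older continuous. Schauder estimates then apply to \eqref{eq}. Every first
derivative $w$ of $v$ solves
\begin{equation}\label{lin}
aw_t=\Delta w-\big(F''(v)+a'(v)v_t\big)w,
\end{equation}
and the remaining bounds are interior estimates for this linear equation.

(ii) Take $X=0$. Where $z=v-V$ is positive, the hypothesis gives
$F'(v)-F'(V)\ge cz$, so $az_t\le\Delta z-cz$. For small $c'>0$, compare $z$ with the
super-solution
\[
C\exp\big(-c'(t+L^2)\big)+C\exp(-c'L/\sqrt N)\sum_i\cosh(c'x_i).
\]
For the last assertion take $V\equiv\beta_\pm$.

(iii) Let $\chi(v)=v-\beta_-$ for $v\le\beta_-+s$ and $\chi(v)=v-\beta_+$ for
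$v\ge\beta_+-s$. Set $\chi(\beta)=0$ and interpolate linearly. Then $\chi F'\ge0$ and
$|\chi|\le C\sqrt F$. On $A_s$ we have $\chi'=1$ and $\chi F'\ge cF$, and elsewhere
$|\chi'|\le Cs$. Multiply \eqref{eq} by $\zeta\chi(v)$ and integrate by parts.
\end{proof}

The next lemma is a quantitative form of Modica's inequality \cite{Mo}. Its proof
follows \cite{Ch96,HT}.

\begin{lem}\label{Lmod}
Let $\eta>0$ be small and $L=\eta^{-3}$. Suppose that, on $\overline B_L$ and at some
time, the bounds of Lemma \ref{Lunit}(i) hold, $|v_t|+|\nabla v_t|\le\eta^3$ and
$\dist(v,[\beta_-,\beta_+])\le\eta^2$. Then $\xi(0)\le C_1\eta$ at that time.
\end{lem}

\begin{proof}
Let $g(v)=\eta(C_1-(v-\beta)^2)$, with $C_1$ so large that $g(v)\ge\eta$. Let
$P=\xi-g(v)-C|x|^2/L^2$, with $C$ so large that $P<0$ on $\partial B_L$. Suppose that
$P$ has a positive maximum. At the maximum point, $|\nabla v|^2\ge2\eta$ and
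$D^2v\nabla v=(F'+g')\nabla v+O(\eta^3)$. Hence
$|D^2v|^2\ge(F'+g')^2-C\eta^{5/2}$. Since $\Delta\xi=|D^2v|^2-F'^2+O(\eta^3)$, we get
\[
0\ge\Delta P\ge g'^2+F'g'+2\eta|\nabla v|^2-C\eta^{5/2}.
\]
Now $F'g'\ge0$ between the wells, and $F'g'\ge-C\eta^3$ otherwise. Thus
$0\ge4\eta^2-C\eta^{5/2}$, which is false for small $\eta$.
\end{proof}

\subsection{Equipartition of the energy}

In this subsection and the next, $R\ge1$ and $v$ is a solution in $Q_{4R}$ with
\begin{equation}\label{HR}
\int_{B_{4R}}e\,dx\le\Lambda R^n\qquad\text{for }-16R^2<t\le0 .
\end{equation}
Nothing is assumed on smaller balls. From \eqref{energy} and Lemma \ref{Lunit} we obtain
\begin{equation}\label{basic}
\iint_{Q_{3R}}v_t^2+\iint_{Q_{2R}}|\nabla v_t|^2\le C\Lambda R^n,\qquad
\iint_{Q_{2R}\cap A_s}e\le C(s+R^{-1})\Lambda R^{n+2}.
\end{equation}

\begin{lem}\label{Lequi}
There is $\gamma_1=\gamma_1(N)\in(0,1)$ such that
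\[
\iint_{Q_R}|\xi|\le C\Lambda(1+\Lambda)R^{n+2-\gamma_1}.
\]
\end{lem}

\begin{proof}
Since $|\xi|\le e$, we may assume that $R$ is large. Write $E=\Lambda R^{n+2}$. Define
$s,r,\eta,L$ by
\[
r=s^{-4n},\qquad\eta=s^{N+2}r^{-N-1},\qquad L=\eta^{-3},\qquad R=\eta^{-6}L^N .
\]
Then $s=R^{-\gamma_1}$ for some $\gamma_1(N)\in(0,1)$.

\emph{Step 1: the positive part.} Let $\mathcal B_1$ be the set of $(x,t)\in Q_{2R}$
such that $|v_t|+|\nabla v_t|>\eta^3$ somewhere on $B_{2L}(x)\times\{t\}$. For such a
point, Lemma \ref{Lunit}(i) shows that the integral of $v_t^2$ over
$B_{2L+1}(x)\times(t-1,t]$ is at least $c\eta^6$. By Fubini's theorem and \eqref{basic},
\[
\iint_{\mathcal B_1}e\le C|\mathcal B_1|\le C\eta^{-6}L^N\Lambda R^n=CE/R .
\]
For $(x,t)\in Q_{2R}\setminus\mathcal B_1$, Lemmas \ref{Lunit}(ii) and \ref{Lmod} give
$\xi\le C_1\eta$ on $B_L(x)\times\{t\}$. Outside $A_{s^2}$ we have $e\ge cs^4$, and
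$\eta\le s^6$. So \eqref{basic} yields
\[
\iint_{Q_{2R}}\xi_+\le Cs^2E .
\]

\emph{Step 2: the energy in most balls of radius $2r$.} The function
$\Upsilon=s^{-2}\xi_++R|av_t\nabla v|$ has integral at most $CE$ over $Q_{2R}$. Let
$\mathcal B_2$ be the set of $(x,t)\in Q_R$ such that, at time $t$,
\[
\int_{B_\varrho(x)}\Upsilon>s^{-1}\int_{B_\varrho(x)}e\qquad\text{for some }\varrho\le R .
\]
Besicovitch's covering theorem, applied at each time, gives
$\iint_{\mathcal B_2}e\le CsE$.

Let $(x,t)\in Q_R\setminus\mathcal B_2$ and
$J(\varrho)=\varrho^{-n}\int_{B_\varrho(x)}e$. We integrate $\dv(S(y-x))$ over
$B_\varrho(x)$, using \eqref{laws} and $\operatorname{tr}S=ne-\xi$. This gives
\[
J'(\varrho)\ge-\varrho^{-N}\int_{B_\varrho(x)}\big(\xi_++\varrho|av_t\nabla v|\big)
\ge-\Big(\frac s\varrho+\frac1{sR}\Big)J(\varrho).
\]
Since $s\ln R\le C$, it follows that
\begin{equation}\label{meso}
J(2r)\le CJ(sR)\le C\Lambda s^{-n}.
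\end{equation}

\emph{Step 3: Serre's inequality.} Let
$\mathcal G=Q_R\setminus(\mathcal B_1\cup\mathcal B_2\cup A_s)$. The energy of
$Q_R\setminus\mathcal G$ is at most $CsE$. Fix $t$, choose a maximal $r$-separated
subset $\{x_i\}$ of the slice $\mathcal G_t$, and set $m_i=\int_{B_{2r}(x_i)}e$. By the
gradient bound and \eqref{meso},
\[
cs^{N+2}\le m_i\le C\Lambda s^{-n}r^n .
\]
Let $\zeta\ge0$ be a cut-off function in $B_{2r}(x_i)$ with $\zeta=1$ on $B_r(x_i)$ and
$|\nabla\zeta|\le C/r$. The eigenvalues of $S$ are $e$, repeated $n$ times, and $-\xi$.
Since $\xi\le C_1\eta$, the tensor $\widetilde S=\zeta(S+2C_1\eta I)$ is nonnegative,
and $\det\widetilde S\ge e^n|\xi|$ on $B_r(x_i)$. By \eqref{laws} and the choice of $\eta$,
\[
\int|\dv\widetilde S|\le C(m_i+\eta r^{N+1})/r\le Cm_i/r .
\]
Serre's inequality, item (a) of the Appendix, now gives
\[
\int_{B_r(x_i)}e|\xi|^{1/n}\le Cm_i\big(m_ir^{-N}\big)^{1/n}\le C\Lambda^{1/n}s^3m_i .
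\]
On $\mathcal G$ we have $e\ge cs^2$, so $|\xi|\le Cs^{-2}e|\xi|^{1/n}$. The balls
$B_r(x_i)$ cover $\mathcal G_t$, and the balls $B_{2r}(x_i)$ have bounded overlap.
Summing over $i$ and integrating in $t$, we obtain
$\iint_{\mathcal G}|\xi|\le C\Lambda^{1/n}sE$.
\end{proof}

\subsection{Averaging of the mobility}

\begin{lem}\label{Lav}
Let $\gamma=\gamma_1/6$ and $-R^2\le t_1<t_2\le0$. Let $Y$ be a $C^1$ vector field,
compactly supported in $B_R$ at each time, with $|Y|+R|\nabla Y|+R^2|Y_t|\le1$. Then,
for each $i$,
\[
R\,\Big|\int_{t_1}^{t_2}\!\!\int b(v)v_t\nabla v\cdot Y\Big|
+\Big|\int_{t_1}^{t_2}\!\!\int b(v)v_{x_i}\nabla v\cdot Y\Big|
\le C\Lambda(1+\Lambda)R^{n+2-\gamma}.
\]
\end{lem}

\begin{proof}
For bounded $R$ this follows from \eqref{basic}. For large $R$ let $s=R^{-\gamma_1/3}$.
Choose a smooth function $\chi$, supported in $[\beta_-+s/2,\beta_+-s/2]$, with
$\chi=1$ on $[\beta_-+s,\beta_+-s]$, $0\le\chi\le1$ and $|\chi'|\le C/s$. Set
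$\kappa=\chi G/(2F)^{3/2}$. By \eqref{G} we have $|\kappa|\le C/s$, and the function
\[
b_s:=2F\kappa'+3F'\kappa=\chi b+\chi'G/\sqrt{2F}
\]
is bounded by $C$. It equals $b$ outside $A_s$. By \eqref{basic} and the
Cauchy-Schwarz inequality, replacing $b$ by $b_s$ changes the left side by at most
$Cs^{1/2}\Lambda R^{n+2}$.

We now insert \eqref{id} and integrate by parts, recalling that $e$ and $D^2v$ are
bounded. All double integrals below are over $Q_R$. For $\partial=\partial_t$, the
integral is at most
\[
\frac Cs\Big(\frac1R\iint|v_t|\sqrt e+\sup_t\int_{B_R}e+\iint v_t^2
+\iint|\xi||\nabla v_t|\Big)\le\frac Cs\Lambda(1+\Lambda)R^{n+1-\gamma_1/2}.
\]
Here we used \eqref{basic}, Lemma \ref{Lequi} and $\xi^2\le C|\xi|$. For
$\partial=\partial_{x_i}$, the integral is at most
\[
\frac Cs\iint\Big(\frac eR+|v_t|\sqrt e+|\xi|\Big)
\le\frac Cs\Lambda(1+\Lambda)R^{n+2-\gamma_1}.
\]
The choice of $s$ completes the proof.
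\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We take $\e=1$ and $X_0=0$, and write $\mu_t$ for $\mu_t^\e$. For a number
$\Lambda_*>0$, consider the property
\[
(H_r)\qquad\mu_t(B_\varrho)\le\Lambda_*\varrho^n\qquad
\text{for }r\le\varrho\le8R\text{ and }-\varrho^2<t\le0 .
\]

\emph{Step 1.} Let $1\le r\le R$ and assume $(H_{4r})$. Let $t_*\in[0,r^2]$,
$\tau=t_*-t$ and $\psi=\zeta_0^2(x/R)\rho(x,\tau)$. Let $t_1<t_2\le0$ be times at which
$r^2\le\tau\le R^2$. We claim that
\begin{equation}\label{mono}
\int\psi\,d\mu_{t_2}\le\int\psi\,d\mu_{t_1}+C\Lambda\frac{t_2-t_1}{R^2}
+C\Lambda_*(1+\Lambda_*)r^{-\gamma}.
\end{equation}

We integrate \eqref{huisken} in time and drop the square. The terms of the bracket which
contain derivatives of $\zeta_0$ are supported in $R/2\le|x|\le R$ and bounded by
$CR^{-n-2}e$. They give the second term on the right of \eqref{mono}. There remain the
integral of $\xi\psi/2\tau$ and the two integrals containing $b$.

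Let $\ell=(|x|^2+\tau)^{1/2}$, so that $r\le\ell\le\sqrt2R$ in the region of
integration. Take a smooth dyadic partition of unity $\chi_\varrho(\ell)$, indexed by
$\varrho=2R,R,R/2,\dots$, with $\chi_\varrho$ supported in $[\varrho/4,\varrho]$. Only
indices $\varrho\ge r$ occur. The function $\sqrt\rho$, extended by zero to $\tau\le0$,
is smooth and parabolically homogeneous away from the origin. So on the support of
$\chi_\varrho$,
\[
\psi/\tau+\varrho^{-1}|\nabla\psi|+|\nabla\psi\otimes\nabla\psi|/\psi\le C\varrho^{-n-2}.
\]
Each further space derivative costs a factor $C/\varrho$, and each time derivative a
factor $C/\varrho^2$. By $(H_{4r})$, Lemmas \ref{Lequi} and \ref{Lav} apply in
$Q_{4\varrho}$. They bound the piece of index $\varrho$ by
$C\Lambda_*(1+\Lambda_*)\varrho^{-\gamma}$. Summation over $\varrho$ proves \eqref{mono}.

\emph{Step 2.} Let $1\le r\le R/2$ and assume $(H_{4r})$. In \eqref{mono} choose
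$t_*=r^2$, $t_1=r^2-R^2$ and $t_2\in(-r^2,0]$. We get
\[
r^{-n}\mu_{t_2}(B_r)\le C_2\Lambda+C_2\Lambda_*(1+\Lambda_*)r^{-\gamma}.
\]
Set $\Lambda_*=2(C_2+2^n)\Lambda$, and choose $r_0\ge1$ with
$C_2(1+\Lambda_*)r_0^{-\gamma}\le1/2$. Then $(H_{R/2})$ holds by hypothesis, and
$(H_{2r})$ implies $(H_r)$ for $r\ge r_0$. By induction, $(H_r)$ holds for
$r=\min(r_0,R/2)$. Consequently $(H_1)$ holds with $r_0^n\Lambda_*$ in place of
$\Lambda_*$. This proves (i). Then \eqref{mono} with $t_*=0$ proves (ii).\hfill$\square$

\section{Propagation of the interface beyond singularities}\label{S4}

In Sections \ref{S41}--\ref{S44}, $v^k$ is any uniformly bounded sequence of solutions
of \eqref{eq} with $\e=\e_k\to0$. They are defined in $\Omega\times I$, where $\Omega$ is
open and $I$ is an open interval, or in sets exhausting $\Omega\times I$. We assume that
the energies $\mu_t^k$ of compact sets are bounded, locally uniformly in $t$. We often
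omit the index $k$.

By \eqref{energy}, the dissipation $\iint\e v_t^2$ is locally bounded, and
$\int\zeta^2d\mu_t^k-Ct$ is nonincreasing on compact time intervals. By Helly's theorem,
after passing to a subsequence, $\mu_t^k\rightharpoonup\mu_t$ for every $t\in I$. The
limit of \eqref{energy} shows that $\mu_t$ is supported in $\M_t$. Lemmas \ref{Lequi}
and \ref{Lav}, rescaled and combined with a partition of unity, give
\begin{equation}\label{lim}
\xi\to0\text{ in }L^1_{loc},\qquad
\int_{t_1}^{t_2}\!\!\int\e bv_t\nabla v\cdot Y\to0,\qquad
\int_{t_1}^{t_2}\!\!\int\e b|\nabla v|^2\phi\to0
\end{equation}
for all $Y,\phi\in C_c^1(\Omega\times I)$.

\subsection{The support of the limit}\label{S41}

\begin{lem}\label{Lclear}
Let $v$ solve \eqref{eq} in $Q_r(X_0)$, with $r\ge16\e$, and let
$v(X_0)\in[\beta_-+s,\beta_+-s]$. Then $\iint_{Q_r(X_0)}e\ge c(s)r^{n+2}$, with $c(s)>0$.
\end{lem}

\begin{proof}
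Write the integral as $\Lambda r^{n+2}$. We may assume $\Lambda\le1$. Integrating
\eqref{energy} and averaging over the starting time gives
$\mu^\e_t(B_{r/2}(x_0))\le C\Lambda r^n$ for $t_0-r^2/4\le t\le t_0$. By Theorem
\ref{T1}(i), $\mu^\e_{t_0}(B_\e(x_0))\le C\Lambda\e^n$. Since $|\nabla v|\le C/\e$, this
energy is at least $cs^{N+2}\e^n$.
\end{proof}

\begin{lem}\label{Lsupp}
After passing to a subsequence, the conclusions of Theorem \ref{T2}(ii) hold in
$\Omega\times I$.
\end{lem}

\begin{proof}
By Lemmas \ref{Lclear} and \ref{Lunit}(ii), $\dist(v^k,\{\beta_-,\beta_+\})\to0$ locally
uniformly outside $\M$. So a subsequence converges to one of the wells on each component.

Next, suppose that along a subsequence $v^k>\beta$ in a neighbourhood of a point $X_0$.
There $(v-\beta_+)F'(v)\ge0$. Multiplying \eqref{eq} by $\e(v-\beta_+)\zeta$, with a
space-time cut-off function $\zeta$, gives
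\[
\iint\zeta\e|\nabla v|^2\le C\iint_{\operatorname{supp}\zeta}\e(|v_t|+|\nabla v|)
\le C\sqrt\e .
\]
Together with \eqref{lim}, this shows that $X_0\notin\M$. The case $v^k<\beta$ is
symmetric. Hence $\{v^k=\beta\}\to\M$.

Lemma \ref{Lclear} now gives $\int_{t-r^2}^t\mu_{t'}(\overline B_r(x))\,dt'\ge cr^{n+2}$
for $x\in\M_t$ and small $r$. So at most $Cr^{-n}$ disjoint closed balls of radius $r$
can be centred in a given compact part of $\M_t$. This bounds its $\Hn$ measure.
\end{proof}

\subsection{Brakke's inequality}

\begin{lem}\label{Lbrakke}
For almost every $t$, the measure $\mu_t$ is rectifiable. It has a generalized mean
curvature $H\in L^2_{loc}(d\mu_t\,dt)$, and \eqref{brakke} holds.
\end{lem}

\begin{proof}
Let $\mathcal V_t^k$ be the varifold with weight $\sigma^{-1}\e|\nabla v|^2dx$ and planes
$(\nabla v)^\perp$. Let
\[
J^k=\sigma^{-1}\dv S=-\sigma^{-1}\e av_t\nabla v .
\]
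By \eqref{lim}, a subsequence of $\mathcal V_t^k\,dt$ converges to $\mathcal V_t\,dt$,
where $\mathcal V_t$ has weight $\mu_t$. By the Cauchy-Schwarz inequality and the bound on
the dissipation, we may also assume that $J^k\,dx\,dt\rightharpoonup H\,d\mu_t\,dt$ with
$H\in L^2_{loc}$. Since $S=\e(|\nabla v|^2I-\nabla v\otimes\nabla v)-\xi I$, the first
variation of $\mathcal V_t$ is $-H\mu_t$ for almost every $t$. Lemma \ref{Lsupp} and
Allard's theorem, item (b) of the Appendix, show that $\mathcal V_t$ is rectifiable.

By \eqref{laws},
\[
\int\phi\,d\mu^k_{t_2}-\int\phi\,d\mu^k_{t_1}=\frac1\sigma\int_{t_1}^{t_2}\!\!\int
\big(\phi_te-\e v_t\nabla v\cdot\nabla\phi-\e av_t^2\phi\big).
\]
Since $1=\la a+b$, \eqref{lim} shows that the second term tends to
$\la\iint H\cdot\nabla\phi\,d\mu_t\,dt$. For the third term, let $Y$ be a smooth vector
field. Expanding $\e a(v_t+\la\nabla v\cdot Y)^2\ge0$ gives
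\[
\sigma^{-1}\e av_t^2\ge2\la J^k\cdot Y-\la\sigma^{-1}(1-b)\e|\nabla v|^2|Y|^2 .
\]
By \eqref{lim}, the lower limit of $\sigma^{-1}\iint\e av_t^2\phi$ is at least
$\la\iint\phi\,(2H\cdot Y-|Y|^2)\,d\mu_t\,dt$. Letting $Y\to H$ in $L^2$ proves
\eqref{brakke}.
\end{proof}

\subsection{Integrality}

We use the slicing argument of Freguglia and Inversi \cite{FI}, who follow Pigati and
Stern \cite{PS}. We include it because our potential is general and because we need the
two additional conclusions below.

\begin{lem}\label{Lint}
For almost every $t$, the multiplicity $\theta$ of $\mu_t$ is an integer $\mu_t$-almost
everywhere. Suppose moreover that, in some open set, $\M$ is contained in a smooth family
of hypersurfaces. Then, almost everywhere in that set,
\begin{enumerate}[label=(\roman*)]
\item $\theta$ is even if $v^k$ has the same limit on both sides;
\item $\theta\le1$ if $\{v^k=\beta\}$ stays within distance $C\e_k$ of these hypersurfaces.
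\end{enumerate}
\end{lem}

\begin{proof}
By Fatou's lemma, for almost every $t$ there is a subsequence along which, locally and at
time $t$, $\int\e v_t^2\,dx$ is bounded and $\int|\xi|\,dx\to0$. Every limit of
$\mathcal V_t^k$ is then rectifiable with weight $\mu_t$, so
$\mathcal V_t^k\to\mathcal V_t$. We may assume that $\e v_t^2dx$ converges to a measure.
At $\mu_t$-almost every point, this measure has finite upper $n$-density and $\mu_t$ has a
tangent plane, say $\{x_N=0\}$.

We blow up at such a point and take a diagonal sequence. We obtain solutions with new
parameters $\e\to0$ such that, in $B_4$ and at the time considered,
\[
e\,dx\rightharpoonup\sigma\theta\,\Hn\llcorner\{x_N=0\},\qquad
\int\big(|\xi|+\e|\nabla'v|^2+\e v_t^2\big)\to0 .
\]
Here $x=(x',x_N)$ and $\nabla'=\nabla_{x'}$. Let $\zeta\in C_c^\infty(-2,2)$ satisfy
$0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Set $E_k(x')=\int\zeta(x_N)e\,dx_N$. By
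\eqref{laws},
\[
\nabla'E_k=\dv'\int\zeta\e\nabla'v\otimes\nabla'v\,dx_N
-\int\e(\zeta'v_{x_N}+\zeta av_t)\nabla'v\,dx_N .
\]
Both integrals tend to $0$ in $L^1$. By item (c) of the Appendix, $E_k\to\sigma\theta$ in
$L^1(\{|x'|<1\})$.

Fix $s\le s_0$. By Lemma \ref{Lunit}(iii), the energy in $A_s\cap B_3$ is at most
$Cs+o(1)$. By Chebyshev's inequality we can choose $x_k'$ such that
$E_k(x_k')\to\sigma\theta$ and, on the segment $\{x_k'\}\times(-2,2)$,
\[
\int_{A_s}e\le Cs,\qquad\int\big(|\xi|+\e|\nabla'v|^2\big)\to0,\qquad
\int_{|x_N|\ge1/2}e\to0 .
\]
Let $y(z)=v(x_k',\e z)$. The function $\frac12y'^2-F(y)$ is uniformly Lipschitz and tends
to $0$ in $L^1$, hence uniformly. Likewise $F(y)\to0$ uniformly for $|x_N|\ge1/2$. So the
part of the segment outside $A_s$ consists of a number $m$ of monotone transitions between
$\beta_-+s$ and $\beta_+-s$. Each has energy $\sigma+O(s^2)+o(1)$. Therefore
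$|\theta-m|\le Cs$ for large $k$. Since $s$ is arbitrary, $\theta$ is an integer, and
$\theta=m$ for small $s$.

In case (i), the diagonal sequence can be chosen so that both ends of the segment lie in
the same phase. Then $m$ is even. For (ii), note that $y'$ vanishes between two consecutive
transitions, and $F(y)\to0$ at such a point. Since $|y'|\le\sqrt{2F(y)}+o(1)$, the distance
in $z$ between the transitions tends to infinity. In case (ii) this distance is bounded,
so $m\le1$.
\end{proof}

\subsection{Points of density one}\label{S44}

\begin{lem}\label{Lone}
Let $\Theta(X_0)=1$, $(x_k,t_k)\to X_0$, $r_k\to0$ and $\e_k/r_k\to0$. Along a subsequence,
the limit flow of the rescaled solutions $v^k(x_k+r_kx,t_k+r_k^2t)$ is either zero or a
fixed hyperplane of multiplicity one for all $t\in\R$. In the second case the two sides of
the hyperplane carry different phases.
\end{lem}

\begin{proof}
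By Theorem \ref{T1}(i), the previous lemmas apply to the rescaled solutions. They give an
integral Brakke flow $\tilde\mu_t$ in $\R^N\times\R$ with bounded density ratios. We apply
Theorem \ref{T1}(ii) between a scale of order $r_k$ and the fixed time $t_0-r^2$. Letting
$k\to\infty$ and then $r\to0$, we find
\[
\int\rho(y-x,\tau)\,d\tilde\mu_t(y)\le1\qquad\text{for all }x,\ t\text{ and }\tau>0 .
\]

Suppose that $\tilde\mu_t\ne0$ is integral. For $\tilde\mu_t$-almost every $x$, the
integral tends to the multiplicity at $x$ as $\tau\to0$. So the multiplicity is one, and
Huisken's formula, item (d) of the Appendix, gives
\[
2\la(t-t')H(y,t')=-(y-x)^\perp\qquad\text{for almost all }(y,t')\text{ with }t'<t .
\]
Subtracting two such relations, we see that the differences of the points $x$ lie in
almost every earlier tangent plane. Thus $\tilde\mu_t$ is carried by a hyperplane. For
almost every such $t$, $H$ is then both tangential and normal, so it vanishes, and
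$\tilde\mu_t$ is the area measure of the whole hyperplane. The displayed relation shows
that the hyperplane does not move. Hence a nonzero $\tilde\mu_t$ is a fixed hyperplane up
to some time $t_*\le\infty$, and vanishes afterwards.

By Lemma \ref{Lint}(i), the phases on the two sides differ. So the complement of the
space-time support is disconnected, which forces $t_*=\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

The solutions are uniformly bounded by the comparison principle. The total energy
$E(t)=\int_De\,dx$ satisfies $E'=-\int_D\e av_t^2$. In case (B) it is therefore bounded.

In case (A) we have only $E(0)\le C/\e$. For $t^\e\le t\le T$, \eqref{short} and Lemma
\ref{Lunit}(i) show that the energy outside $A_{s_0}$ is at most $C$. Because of the
boundary condition, the proof of Lemma \ref{Lunit}(iii) applies with $\zeta\equiv1$. It
gives $E\le C+C\e(-EE')^{1/2}$, and so $E\le C-C\e^2E'$. Therefore
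\[
E(t)\le C+C\e^{-1}\exp\big(-c(t-t^\e)/\e^2\big)\qquad\text{on }[t^\e,T].
\]
Since $E$ is nonincreasing, $E(t)\le C$ for all $t\ge Ct^\e$.

In both cases we may thus take $\Omega\times I=D\times\R^+$. Lemmas
\ref{Lsupp}--\ref{Lint} prove (i) and (ii).

Let $\Theta(X_0)=1$. By a diagonal argument, every tangent flow at $X_0$ is a limit of the
kind considered in Lemma \ref{Lone}, and it is not zero. So it is a static hyperplane of
multiplicity one for all times. By Brakke's theorem, item (e) of the Appendix, $X_0$ is
regular. Near a regular point the two phases differ, by Lemma \ref{Lint}(i). This proves
(iii).

In case (A), \eqref{short} and Lemma \ref{Lint}(ii) give $\mu_t\le\Hn\llcorner\Gamma_t$
for almost every $t\in(0,T)$. The reverse inequality follows from
$e\ge\sqrt{2F(v)}\,|\nabla v|$ and the lower semicontinuity of total variation. Equality
extends to every $t\in(0,T)$, because $\int\zeta^2d\mu_t-Ct$ is monotone. This proves
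(iv).\hfill$\square$

\section{Proof of Theorem \ref{T3}}\label{S5}

Let $v^k$ be the sequence of Theorem \ref{T2}. For a point $X=(\bar x,\bar t)$ set
\[
v^{k,X}(x,t)=v^k(\bar x+\e_kx,\bar t+\e_k^2t).
\]
This function solves \eqref{eq} with $\e=1$. Let $P_R=B_R\times(-R^2,R^2)$. We say that a
function $w$ is \emph{$h$-flat} in $P_R$, in the direction of a unit vector $\nu$, if in
this cylinder
\[
w\ge\beta_+-s_0\ \text{ where }x\cdot\nu\ge h,\qquad
w\le\beta_-+s_0\ \text{ where }x\cdot\nu\le-h .
\]
We need two lemmas. The first is a Liouville theorem for eternal solutions, as in
\cite[Section 5]{EFHPS}. We give a short proof by the sliding method of Berestycki and
Hamel \cite{BH}.

\begin{lem}\label{Lliou}
Let $w$ be a bounded solution of \eqref{eq} with $\e=1$ in $\R^N\times\R$. If $w$ is
$h$-flat in $\R^N\times\R$ in the direction $\be_N$, then $w$ is a translate of $V_0(x_N)$.
\end{lem}

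\begin{proof}
By Lemma \ref{Lunit}(ii), $V_0(x_N-h')\le w\le V_0(x_N+h')$ for some $h'$. Fix
$(y',\tau)$ and let $w^l=w(x'+y',x_N+l,t+\tau)$. Let $l_*\le2h'$ be the least nonnegative
number such that $w^l\ge w$ for all $l\ge l_*$. Suppose that $l_*>0$.

On each slab $|x_N|\le A$, the infimum of $w^{l_*}-w$ is positive. Otherwise, by the strong
maximum principle, a limit of translates of $w$ would be invariant under the shift
$(y',l_*,\tau)$ for $t\le0$. This is incompatible with its limits as $x_N\to\pm\infty$.
Hence $w^l\ge w$ on the slab for $l$ close to $l_*$.

Take $A$ large. Outside the slab, $w$ and $w^l$ are close to the same well and their time
derivatives are small. So $z=w-w^l$ satisfies $a(w)z_t\le\Delta z-\frac12c_0z$ wherever it
is positive. The barrier in the proof of Lemma \ref{Lunit}(ii) gives $z\le0$, which
contradicts the choice of $l_*$.

Thus $l_*=0$ for every $(y',\tau)$. So $w$ is a nondecreasing function of $x_N$ alone, and
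the conclusion follows.
\end{proof}

\begin{lem}\label{Lflat}
Let $X_0$ be a regular point. There are $\theta\in(0,1)$, $C>0$ and $\delta_1>0$ with the
following property. Assume that
\[
|X-X_0|\le\delta_1,\qquad v^k(X)\in[\beta_-+s_0,\beta_+-s_0],\qquad
\e_kR\le\delta_1,\qquad1/\delta_1\le h\le\delta_1R .
\]
If $v^{k,X}$ is $h$-flat in $P_R$ in a direction $\nu$, then it is $\theta h/2$-flat in
$P_{\theta R}$ in a direction $\nu'$ with $|\nu'-\nu|\le Ch/R$.
\end{lem}

\begin{proof}
The constants $\theta$ and $C$ depend only on $N$ and $\la$, and are specified in Step 4.
Suppose that no $\delta_1$ works. We rotate the coordinates and write $8R$ in place of $R$.
We obtain a sequence of counterexamples $w=v^{k,X_k}$, which are $h$-flat in $P_{8R}$ in the
direction $\be_N$, with
\[
X_k\to X_0,\qquad\e_kR\to0,\qquad h\to\infty,\qquad h/R\to0 .
\]
We pass to subsequences freely, and we set $\omega=h/R^2$. By Lemma \ref{Lunit}(ii),
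\begin{equation}\label{sand}
V_0(x_N-2h)-C\exp(-cR)\le w\le V_0(x_N+2h)+C\exp(-cR)\qquad\text{in }P_{4R}.
\end{equation}

\emph{Step 1: there is one sheet at the scale $h$.} Let $(x,t),(y,t)\in P_{4R}$ be sequences
of points at which $w$ stays in a compact subset of $(\beta_-,\beta_+)$. We claim that
\begin{equation}\label{sheet}
|x-y|=O(h)\quad\Longrightarrow\quad y_N-x_N=o(h).
\end{equation}
Indeed, rescale by $h$ around $(x,t)$. By Lemmas \ref{Lsupp} and \ref{Lone}, the limit is a
hyperplane containing the limits of both points. It lies in a horizontal slab, so it is
horizontal.

For $\hat x\in\R^n$, $|\hat x|\le1$ and $|\hat t|\le1$, choose
$g_k(\hat x,\hat t)\in[-1,1]$ such that $w(R\hat x,hg_k,R^2\hat t)=\beta$. By \eqref{sand}
and \eqref{sheet}, uniformly on these vertical lines,
\begin{equation}\label{line}
w>\beta_+-s_0\ \text{ for }x_N\ge hg_k+o(h),\qquad
w<\beta_-+s_0\ \text{ for }x_N\le hg_k-o(h),
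\end{equation}
as long as $|x_N|\le3R$. In particular $g_k(0,0)\to0$.

\emph{Step 2: continuity in space.} Let $(\hat x_k,\hat t_k)$ and $(\hat y_k,\hat t_k)$ tend
to the same interior point $(\hat x_0,\hat t_0)$. We claim that
$g_k(\hat y_k,\hat t_k)-g_k(\hat x_k,\hat t_k)\to0$. Suppose instead that this difference is
at least $2\delta>0$. For constants $L\ge A\ge1$ to be chosen, set
\begin{align*}
\phi&=L\Big(|\hat x-\hat y|-\tfrac18|\hat x-\hat y|^2\Big)
+A\big(|\hat x-\hat x_0|^2+|\hat t-\hat t_0|^2\big),\\
\Xi&=2R-|x-R(\hat x,-1)|-|y-R(\hat y,1)|-h\phi .
\end{align*}
We maximize $\Xi$ over $|\hat x|,|\hat y|,|\hat t|\le1$ and $x,y\in\overline B_{3R}$, under
the constraint
\begin{equation}\label{con}
w(x,t)\ge w(y,t)+\omega,\qquad t=R^2\hat t .
\end{equation}

By \eqref{line}, the maximum is at least $\delta h$. On the other hand,
$\Xi\le y_N-x_N-h\phi$. By \eqref{sand}, the constraint implies
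\[
y_N-x_N\le4h,\qquad x_N\ge-2h-C\ln R,\qquad y_N\le2h+C\ln R .
\]
So at a maximum point,
\begin{equation}\label{gap}
\delta h\le y_N-x_N\le4h,\qquad\phi\le4,\qquad
|x-R(\hat x,0)|+|y-R(\hat y,0)|=o(R).
\end{equation}
Fix $A$ so large that $(\hat x,\hat y,\hat t)$ stays in a compact part of the interior. Let
$\nu_1$ and $\nu_2$ be the unit vectors along $x-R(\hat x,-1)$ and $R(\hat y,1)-y$. Since
$\phi$ is Lipschitz, maximality in $\hat x$ and $\hat y$ gives
\begin{equation}\label{tilt}
|\nu_1-\be_N|+|\nu_2-\be_N|=O(h/R),\qquad|x'-R\hat x|+|y'-R\hat y|=O(h).
\end{equation}
Any displacement which increases $\Xi$ must violate \eqref{con}. Moving $y$ along $\nu_2$
increases $\Xi$ at unit rate. So equality holds in \eqref{con}, and
$p_k:=\nabla w(y,t)\cdot\nu_2\ge0$.

We now derive a second order condition. Let $\mathcal O$ be either the identity or, if
$\hat x\ne\hat y$, the reflection which reverses $(\hat x-\hat y,0)$. In the second case take
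$\be_1$ parallel to this vector. Choose rotations $\mathcal O_j=I+O(h/R)$ with
$\mathcal O_j\be_N=\nu_j$. For $1\le i\le N$ and $m\in\R$, consider the path
\[
x+\tau\mathcal O_1\be_i,\qquad y+\tau\mathcal O_2\mathcal O\be_i+\tfrac12m\tau^2\nu_2 .
\]
If $i<N$, we also move $R\hat x$ by $\tau\be_i$ and $R\hat y$ by $\tau\mathcal O\be_i$.

Along this path $\Xi$ is smooth. Its first derivative vanishes at $\tau=0$, because the
contributions of $x$ and $y$ cancel and that of $(\hat x,\hat y)$ is zero by maximality. Its
second derivative is
\[
m-\omega\phi_i+O(h^2/R^3)=m-\omega(\phi_i+o(1)).
\]
Here $\phi_N=0$ and $\phi_i=2A$ for $i<N$, except that $\phi_1=2A-L$ when $\mathcal O$ is the
reflection. Whenever this second derivative is positive, $w(x,t)-w(y,t)$ has a local maximum
along the path. We let $m$ decrease to the threshold and sum over $i$. This gives
\[
\Delta w(x,t)-\Delta w(y,t)\le\omega p_k\Big(\sum_i\phi_i+o(1)\Big).
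\]
Similarly, decreasing $t$ by $\tau$ and moving $y$ by $m\tau\nu_2$ gives
$w_t(x,t)-w_t(y,t)\ge-4A\omega p_k$. Subtracting the equations at $x$ and $y$, we conclude that
\begin{equation}\label{two}
q_k\le CA\,p_k\quad\text{always},\qquad q_k\le(CA-L)\,p_k\quad\text{if }\hat x\ne\hat y,
\end{equation}
for large $k$. Here $C$ is independent of $L$, and
\[
q_k=\omega^{-1}\Big[F'(w(x,t))-F'(w(y,t))+\big(a(w(x,t))-a(w(y,t))\big)w_t(y,t)\Big].
\]

Let $w_1$ and $w_2$ be limits of the translates of $w$ centred at $(x,t)$ and $(y,t)$. Bounded
displacements $\tilde x,\tilde y,\tilde t$ of $x,y,t$ change $\Xi$ by
$\tilde y_N-\tilde x_N+o(1)$. Therefore
\[
w_1(\tilde x,\tilde t)\le w_2(\tilde y,\tilde t)\qquad\text{whenever }\tilde x_N\le\tilde y_N,
\]
with equality at the origin. By the strong maximum principle, $w_1=w_2$ for $\tilde t\le0$. So,
for these times, $w_1$ depends only on $(\tilde x_N,\tilde t)$ and is nondecreasing in
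$\tilde x_N$. By Theorem \ref{T1}(i), its one-dimensional energy is bounded by a constant
independent of $L$.

Let $\mathcal K$ be the set of all solutions $z$ for $t\le0$ with these properties and with values
in $[\beta_-,\beta_+]$. It is compact in $C^{2,1}_{loc}$. For $z\in\mathcal K$ put $p=z_{x_N}$ and
$q=F''(z)+a'(z)z_t$, both evaluated at the origin. If $p=0$, then $z$ is constant in space, by
\eqref{lin} and the strong maximum principle. The energy bound then forces $z\equiv\beta_\pm$, so
$q>0$. By compactness, there is a constant $C_3$ such that $q+C_3p>0$ on $\mathcal K$.

The pair $(p_k,q_k)$ converges to the pair $(p,q)$ of $w_1$. We choose $L\ge CA+C_3$. Then the
second inequality in \eqref{two} is impossible, so $\hat x=\hat y$ for large $k$. The first
inequality gives $p>0$, so $w_1(0)\in(\beta_-,\beta_+)$. By \eqref{gap} and \eqref{tilt},
$|x-y|=O(h)$ and $y_N-x_N\ge\delta h$. This contradicts \eqref{sheet}.

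\emph{Step 3: sub- and super-solutions.} Now let $\phi(\hat x,\hat t)$ be a quadratic polynomial
in $\hat x$ plus a multiple of $\hat t$, with $\phi_{\hat t}<\la\Delta\phi$. Let
$\mathcal C=B\times[\hat t_1,\hat t_2]$ be an interior cylinder, where $\hat t_1$ may depend on
$k$. Suppose that, for some $\delta>0$, $g_k\ge\phi+\delta$ on the bottom of $\mathcal C$ and in a
fixed neighbourhood of its side. We claim that
\begin{equation}\label{comp}
g_k\ge\phi-o(1)\qquad\text{in }\mathcal C .
\end{equation}

We use a barrier of the type constructed in \cite{EFHPS,FM}. Let $d$ be the signed distance to the
graph $x_N=h\phi(x'/R,t/R^2)$, positive above it. On the set $x'\in RB$, $|x_N|\le R$, it is smooth
and
\[
d=x_N-h\phi+o(h),\qquad d_t=-\omega(\phi_{\hat t}+o(1)),\qquad
\Delta d=-\omega(\Delta\phi+o(1)).
\]
With $V_1$ as in \eqref{V1}, define
\[
w^+=V_0(z)+\omega\big(\eta-V_1(z)\Delta\phi\big)+q,\qquad z=d+K\big(\tfrac32s_0-q\big),\qquad
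q=\tfrac32s_0\exp\big(-c_1(t-R^2\hat t_1)\big).
\]
Using \eqref{V1} and $|\nabla z|=1$, we compute
\begin{align*}
a(w^+)w^+_t-\Delta w^++F'(w^+)={}&\omega\Big[(\la\Delta\phi-\phi_{\hat t})\,a(V_0)V_0'
+\eta F''(V_0)+o(1)\Big]\\
&+q\Big[c_1a(w^+)(KV_0'-1)+F''(\tilde w)+o(1)\Big],
\end{align*}
for some $\tilde w\in[w^+-q,w^+]$. Where $V_0$ is within $s_0/4$ of a well, both values of $F''$ are
at least $c_0$. Elsewhere $V_0'\ge c$. So both brackets are positive for large $k$, if we choose
$\eta$ and $c_1$ small and then $K$ large.

We check that $w\le w^+$ on the parabolic boundary. At the initial time, \eqref{line} gives
$w\le\beta_-+s_0\le w^+$ where $d\le\delta h/2$, while $w^+\ge\beta_++s_0\ge w$ elsewhere. On the
side, \eqref{line} and Lemma \ref{Lunit}(ii), used in cylinders of radius $\sqrt R$, give
\[
w\le V_0(d-\delta h/2)+C\exp(-c\sqrt R).
\]
The same bound holds for $|x_N|=R$, by \eqref{sand}. For large $|z|$ its right side is at most
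$w^+$, because $z\ge d$, $\eta-V_1\Delta\phi\ge\eta/2$ and $\omega\ge R^{-2}$. For bounded $z$ this
holds because $h\to\infty$. The comparison principle gives $w\le w^+$, and \eqref{comp} follows. The
symmetric statement holds when $\phi_{\hat t}>\la\Delta\phi$.

\emph{Step 4: conclusion.} Let $(\hat x_0,\hat t_0)$ be an interior point, $\hat t_k\to\hat t_0$ and
$g_k(\hat x_0,\hat t_k)\to g_0$. Given $\delta>0$, Step 2 shows that, for large $A$, Step 3 applies
from the time $\hat t_k$ with
\[
\phi=g_0\mp\Big(2\delta+A|\hat x-\hat x_0|^2+(2n\la A+1)(\hat t-\hat t_0)\Big).
\]
Hence the $g_k$ are asymptotically equicontinuous in time as well as in space. A subsequence converges
locally uniformly to a continuous function $g$, with $|g|\le1$ and $g(0,0)=0$. By Step 3, $g$ is a
viscosity solution of $g_{\hat t}=\la\Delta g$, and therefore a smooth solution. Thus
$|\nabla g(0,0)|\le C$, and there is $\theta=\theta(N,\la)\in(0,1/16)$ such that
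\[
|g(\hat x,\hat t)-\nabla g(0,0)\cdot\hat x|\le C\theta^2\le\theta/4\qquad
\text{for }|\hat x|\le8\theta,\ |\hat t|\le64\theta^2 .
\]
By \eqref{line}, for large $k$ the function $w$ is $\theta h/2$-flat in $P_{8\theta R}$, in the
direction of $\be_N-(h/R)(\nabla g(0,0),0)$. This contradicts the choice of $w$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}.}
Let $X_0$ be regular, $X_k\to X_0$ and $v^k(X_k)\to V_0(z_0)$ for some $z_0\in\R$. We first show that
\begin{equation}\label{profile}
v^{k,X_k}\to V_0\big(\nu(X_0)\cdot x+z_0\big)\qquad\text{in }C^{2,1}_{loc}(\R^N\times\R).
\end{equation}
Let $w$ be the limit of a subsequence. Decreasing $s_0$ if necessary, we may assume that
$v^k(X_k)\in[\beta_-+s_0,\beta_+-s_0]$. Fix $\delta\in(0,\delta_1)$. Since $\M$ is smooth near $X_0$,
Theorem \ref{T2}(ii) and (iii) give $r\in(0,\delta_1]$ such that, for large $k$, $v^{k,X_k}$ is
$\delta R_0$-flat in $P_{R_0}$ in the direction $\nu(X_0)$, where $R_0=r/\e_k$.

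We iterate Lemma \ref{Lflat} with
\[
R_j=\theta^jR_0,\qquad h_j=\max\big(2^{-j}\delta R_j,\ 1/\delta_1\big).
\]
As long as $R_j\ge\delta_1^{-2}$, the function $v^{k,X_k}$ is $h_j$-flat in $P_{R_j}$ in a direction
$\nu_j$, and
\[
|\nu_j-\nu(X_0)|\le C\sum_{i<j}\frac{h_i}{R_i}\le C\delta+\frac C{\delta_1R_j}.
\]
Given a large $L$, choose $j$ with $L\le R_j<L/\theta$. Let $k\to\infty$ and then $L\to\infty$. We find
that $w$ is $1/\delta_1$-flat in $\R^N\times\R$, in a direction within $C\delta$ of $\nu(X_0)$. Since
$\delta$ is arbitrary, Lemma \ref{Lliou} proves \eqref{profile}.

To prove (i), let $X_k\to X_0$ in the compact set. We may assume that $v^k(X_k)$ converges, and that
$d^{\e_k}(X_k)/\e_k$ converges in $[-\infty,\infty]$. If the first limit is a well and the second is
infinite, they correspond to the same phase, so the difference in (i) tends to $0$. Otherwise there are
points within $O(\e_k)$ of $X_k$, at the same times, where $v^k$ converges to a value strictly between the
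wells. Then $X_0\in\M$, so $X_0$ is regular. By \eqref{profile} at those points, the difference again
tends to $0$.

To prove (ii), note that \eqref{profile} gives $\e_k\nabla v^k-V_0'(0)\nu\to0$ uniformly on
$\Gamma^{\e_k}$ near a regular point. Here $\nu$ is extended constantly along normal lines. The two ends
of a short normal segment to $\M_t$ lie in different phases, and $v^k$ increases strictly along the
segment at each point where it equals $\beta$. So the segment meets $\Gamma_t^{\e_k}$ exactly once. The
resulting graph tends to $\M_t$ by Theorem \ref{T2}(ii), and its normal tends to $\nu$.\hfill$\square$

\section*{Appendix: Results on tensors and varifolds}

\begin{enumerate}[label=(\alph*)]
\item \emph{Serre's inequality} \cite{Se}. If $A$ is a compactly supported $C^1$ field of nonnegative
symmetric matrices on $\R^N$, then
\[
\int(\det A)^{1/(N-1)}\le C(N)\Big(\int|\dv A|\Big)^{N/(N-1)}.
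\]
\item \emph{Allard's rectifiability theorem} \cite{Al72}. An $n$-varifold with locally bounded first
variation is rectifiable if its weight has positive upper $n$-density almost everywhere. The density
condition holds if the weight is carried by a set of locally finite $\Hn$ measure.
\item \emph{Allard's strong constancy lemma} \cite{Al86,DDG}; see also \cite[Lemma 2.5]{FI}. Let
$E_k\ge0$ be bounded in $L^1$ of a ball. Suppose that $\nabla E_k=\dv A_k+B_k$, where $A_k\to0$ in
$L^1$ and $B_k$ is bounded in $L^1$. Then $(E_k)$ is precompact in $L^1_{loc}$.
\item \emph{Huisken's formula for Brakke flows} \cite{Br,Hu,To19}. Consider an integral Brakke flow with
speed $\la$ in $\R^N$, with bounded density ratios. Then $H$ is normal almost everywhere. For
$t_1<t_2<t_0$ and $\rho=\rho(x-x_0,t_0-t)$,
\[
\int\rho\,d\mu_{t_2}+\la\int_{t_1}^{t_2}\!\!\int\rho\,
\Big|H+\frac{(x-x_0)^\perp}{2\la(t_0-t)}\Big|^2d\mu_t\,dt\le\int\rho\,d\mu_{t_1}.
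\]
\item \emph{Brakke's regularity theorem} \cite{Br,KT,To19}. If a tangent flow of an integral Brakke flow
at $X_0$ is a fixed hyperplane of multiplicity one for all $t\in\R$, then $X_0$ is a regular point.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AHM} M. Alfaro, D. Hilhorst, H. Matano, The singular limit of the Allen-Cahn equation and the
FitzHugh-Nagumo system, J. Differential Equations 245 (2008).
\bibitem{Al72} W. K. Allard, On the first variation of a varifold, Ann. of Math. 95 (1972).
\bibitem{Al86} W. K. Allard, An integrality theorem and a regularity theorem for surfaces whose first
variation with respect to a parametric elliptic integrand is controlled, Proc. Sympos. Pure Math. 44 (1986).
\bibitem{AC} S. Allen, J. Cahn, A microscopic theory for antiphase boundary motion and its application to
antiphase domain coarsening, Acta Metall. 27 (1979).
\bibitem{BS} G. Barles, P. E. Souganidis, A new approach to front propagation problems: theory and
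applications, Arch. Rational Mech. Anal. 141 (1998).
\bibitem{BH} H. Berestycki, F. Hamel, Generalized travelling waves for reaction-diffusion equations,
Contemp. Math. 446 (2007).
\bibitem{Br} K. A. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton Univ. Press, 1978.
\bibitem{Ch92} X. Chen, Generation and propagation of interfaces for reaction-diffusion equations,
J. Differential Equations 96 (1992).
\bibitem{Ch96} X. Chen, Global asymptotic limit of solutions of the Cahn-Hilliard equation,
J. Differential Geom. 44 (1996).
\bibitem{DDG} G. De Philippis, A. De Rosa, F. Ghiraldin, Rectifiability of varifolds with locally bounded
first variation with respect to anisotropic surface energies, Comm. Pure Appl. Math. 71 (2018).
\bibitem{DGS} G. De Philippis, C. Gasparetto, F. Schulze, A short proof of Allard's and Brakke's regularity
theorems, Int. Math. Res. Not. (2024).
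\bibitem{EFHPS} P. El Kettani, T. Funaki, D. Hilhorst, H. Park, S. Sethuraman, Singular limit of an
Allen-Cahn equation with nonlinear diffusion, Tunisian J. Math. 4 (2022); arXiv:2112.13081.
\bibitem{EFHPS2} P. El Kettani, T. Funaki, D. Hilhorst, H. Park, S. Sethuraman, Mean curvature interface
limit from Glauber+Zero-range interacting particles, Comm. Math. Phys. 394 (2022).
\bibitem{ESS} L. C. Evans, H. M. Soner, P. E. Souganidis, Phase transitions and generalized motion by mean
curvature, Comm. Pure Appl. Math. 45 (1992).
\bibitem{FM} P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to
travelling front solutions, Arch. Rational Mech. Anal. 65 (1977).
\bibitem{FI} M. Freguglia, M. Inversi, Diffuse approximation of the Willmore energy via the Allen-Cahn
first variation, arXiv:2612.31321.
\bibitem{FP} T. Funaki, H. Park, Motion of sharp interface of Allen-Cahn equation with anisotropic
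nonlinear diffusion, arXiv:2403.01732.
\bibitem{Hu} G. Huisken, Asymptotic behavior for singularities of the mean curvature flow,
J. Differential Geom. 31 (1990).
\bibitem{HT} J. E. Hutchinson, Y. Tonegawa, Convergence of phase interfaces in the van der
Waals-Cahn-Hilliard theory, Calc. Var. 10 (2000).
\bibitem{Il} T. Ilmanen, Convergence of the Allen-Cahn equation to Brakke's motion by mean curvature,
J. Differential Geom. 38 (1993).
\bibitem{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial
differential equations, J. Differential Equations 83 (1990).
\bibitem{KT} K. Kasai, Y. Tonegawa, A general regularity theory for weak mean curvature flow,
Calc. Var. 50 (2014).
\bibitem{Mo} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations,
Comm. Pure Appl. Math. 38 (1985).
\bibitem{NW} H. T. Nguyen, S. Wang, Brakke regularity for the Allen-Cahn flow, arXiv:2010.12378.
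\bibitem{PS} A. Pigati, D. Stern, Minimal submanifolds from the abelian Higgs model, Invent. Math. 223 (2021).
\bibitem{RS} M. R\"oger, R. Sch\"atzle, On a modified conjecture of De Giorgi, Math. Z. 254 (2006).
\bibitem{Sa} O. Savin, Regularity of flat level sets in phase transitions, Ann. of Math. 169 (2009).
\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, Ann. Inst.
H. Poincar\'e C 35 (2018); see also arXiv:1803.02641.
\bibitem{So} H. M. Soner, Ginzburg-Landau equation and motion by mean curvature, I and II,
J. Geom. Anal. 7 (1997).
\bibitem{To03} Y. Tonegawa, Integrality of varifolds in the singular limit of reaction-diffusion equations,
Hiroshima Math. J. 33 (2003).
\bibitem{To19} Y. Tonegawa, \emph{Brakke's mean curvature flow: an introduction}, Springer, 2019.
\bibitem{XZ} W. Xu, S. Zhou, Generalised stochastic curvature flow in $d\ge2$, and sharp interface limit for
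the stochastic Allen-Cahn equation with nonlinear diffusion, arXiv:2608.11695.
\end{thebibliography}

\end{document}
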